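\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Feasible Search Behavior with Repeated Inspection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker divides costly time among independent options, returning to each as often as she likes, and then chooses one. Her optimal policy is known for only a few learning processes. We characterize the expected inspection times that are optimal under some information structure. If an outside option is at least as good as an uninformed choice, then for arbitrary priors these times are exactly the nonnegative surplus vectors of a single-object auction. The same holds without an outside option when priors are symmetric about a common mean. For binary rewards with arbitrary means, the feasible set is an explicit polymatroid. In all three cases one information structure, built from the Lorenz curves of the priors, generates every feasible behavior and leaves the decision maker no gain from search. For other priors we give bounds and show that this conclusion can fail. When symmetric sellers compete for attention by designing their own information, there is an equilibrium that reproduces a first-price auction.

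\medskip\noindent\textbf{Keywords:} Search, sequential sampling, attention, information design.
\end{abstract}

\section{Introduction}

Models of learning before choice begin by fixing a signal process. A consumer who compares products is assumed to observe Brownian motions, Poisson arrivals, or a single noisy draw, and predictions about how long she studies each product rest on that assumption. Yet an analyst rarely knows the process, and a platform can often choose it. Both would like to know which search behaviors are optimal under \emph{some} information structure.

\citet{ss} study this question in the model of \citet{weitzman}, where each option is inspected at most once and an index rule describes optimal search. They leave open the setting of the dynamic information acquisition literature, where an option can be sampled repeatedly. No index rule is available there, so one cannot solve the decision maker's problem first and vary her information afterwards. This paper characterizes feasible behavior in that setting by a different route.

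In our model each option comes with its own source, which releases information as the decision maker spends time on it. Sources are independent and otherwise unrestricted. She may switch among them freely and stop at any moment. A search behavior lists the expected time spent on each option, measured in units of cost.

Theorem \ref{thm:main} is our main result. Suppose that an outside option worth $z$ is at least as good as any uninformed choice. For any number of options and any priors over their rewards $x_i$, the largest feasible value of a nonnegatively weighted sum $\sum_i r_iv_i$ of expected times is
\[
\E\Big[\max_i r_i(x_i-z)\Big],
\]
and these inequalities describe the feasible set completely. Equivalently, the feasible behaviors are the nonnegative vectors of surplus that bidders with values $x_i-z$ can obtain from the allocation of one object. Without an outside option, the formula continues to hold for priors symmetric about a common mean, such as normal priors with unequal variances. For binary rewards with arbitrary means we obtain a polymatroid in closed form. In each case a single information structure generates the whole set.

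Two ideas drive the proof. The first is that the decision maker can imitate a source by private randomization instead of consulting it. The unprofitability of this deviation bounds the time spent on each option, whatever her policy may be. The second is a construction, the \emph{Lorenz structure}, which discloses extreme rewards first, keeps the posterior mean constant until disclosure, and is exactly slow enough to leave her indifferent. The order of disclosure lets her rank the options by any weighted score, and this attains the bounds.

The theorem has consequences for design and for identification. A platform can turn the entire value of information into attention, even though no product page responds to what the consumer has seen elsewhere. An analyst who observes mean inspection times obtains a sharp, convex identified set for search costs.

Section \ref{sec:ext} contains two extensions. Theorem \ref{thm:general} covers all priors: the auction formula is accurate up to an error that depends only on the risk of the option with the highest mean. We do not obtain an exact characterization in that generality, and an example shows that one would have to look different. Theorem \ref{thm:comp} lets symmetric sellers design their own sources. In the equilibrium we construct, each receives attention equal to his marginal contribution, and the consumer keeps the second-highest reward.

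\subsection{Related Literature}

The closest paper is \citet{ss}. For binary rewards and an overlap condition, they show that the feasible inspection probabilities form a polytope generated by one welfare-minimizing structure. They treat general priors when all options have the same mean net of cost. We take from them the question, the idea of making all search orders optimal at once, and the argument for zero prices in Section \ref{sec:comp}. Their bounds are derived from Pandora's rule, and ours are not. The models are not nested, since ours has richer sources but no fixed cost of opening a box.

Work on sequential sampling, including \citet{fss}, \citet{cm}, \citet{kv} and \citet{lms}, derives optimal policies for particular processes. Even with one signal per option, allowing choice without inspection destroys the index rule \citep{doval} and makes the problem NP-hard \citep{fll}. Our approach follows the informationally robust analysis of \citet{bm}, with the restriction that sources are independent.

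\citet{hz} and \citet{ks} study a designer who controls a single stream of information and maximizes attention. Holding the agent indifferent with rare, decisive news is a central idea in that work. \citet{knoepfle} studies senders who observe the history and revise their offers, and obtains marginal-contribution payoffs under a substitutes condition that applies after each history. Our sources are fixed in advance and cannot react to one another.

If time is read as a fee, our model is one of selling information to a searcher. \citet{ccdh} and \citet{zlw} price one fully revealing report per option. Building on the former paper, the latter shows that with two-point rewards and a permanent fallback, fees equal to the expected gain over the fallback extract the whole surplus. That result is a special case of the point of maximal total time in Theorem \ref{thm:main}(a). \citet{zlw} also cap each fee by $\E(x_i-\E x_i)^+$, and show that with identical exponential priors fixed fees collect only a share of order $1/\ln n$ of the surplus. Theorem \ref{thm:general} shows that gradual disclosure collects all of it.

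Several tools come from elsewhere. Charging inspection costs against high realizations, and the link between search and descending auctions, are due to \citet{kww}. Nested intervals with a constant conditional mean appear in the Skorokhod embedding of \citet{vallois}. Running a policy on an independent copy is familiar from work on adaptivity gaps \citep{gns}. The auction set is a linear image of the reduced forms studied by \citet{border}.

Section \ref{sec:model} sets up the model, Section \ref{sec:main} states the main theorem and its applications, Section \ref{sec:ext} extends it, and Section \ref{sec:concl} concludes. The appendices contain the proofs.

\section{Model}\label{sec:model}

There are $n\ge2$ \emph{boxes}, indexed by $N=\{1,\dots,n\}$. Box $i$ holds a reward $x_i$ with finite mean $\mu_i$, and rewards are independent. A risk-neutral agent, Pandora, eventually takes one box, which she need not have inspected. A box with a constant reward is an \emph{outside option}. Box $1$, the \emph{leader}, has the highest prior mean, and we write $z=\mu_1$.

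A \emph{source} for box $i$ is a complete, right-continuous filtration $(\F^i_t)_{t\ge0}$, describing what Pandora knows after spending time $t$ on the box. It may provide free information at $t=0$. Let $y_i(t)=\E[x_i\mid\F^i_t]$, taken right-continuous. An \emph{information structure} is a profile of sources such that the $\sigma$-fields $\mathcal G^i=\sigma(x_i)\vee\F^i_\infty$ are independent. Time costs one per unit. This is a normalization, since a box-specific flow cost can be absorbed by rescaling that source's time.

Pandora may use any private randomization $\mathcal R$ that is independent of the boxes. For $s\in\R^n_+$, let $\F_s=\mathcal R\vee\F^1_{s_1}\vee\dots\vee\F^n_{s_n}$. As in continuous-time bandit problems \citep{mandelbaum}, her inspections are described by a continuous nondecreasing path $T(u)\in\R^n_+$, $u\ge0$, with $T(0)=0$ and $\{T(u)\le s\}\in\F_s$ for all $u$ and $s$. The coordinate $T_i$ is the time spent on box $i$ so far, and $u$ only records the order of events. The path must have a finite limit $\sigma$. A random box $b$ is a \emph{choice rule} if $\{b=i,\ \sigma\le s\}\in\F_s$ for all $i$ and $s$. A \emph{strategy} is a path together with a choice rule $a$. We abbreviate $y_i=y_i(\sigma_i)$.

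The \emph{search behavior} of a strategy is the vector $v$ with $v_i=\E\sigma_i$, and its payoff is $\E x_a-\sum_iv_i$. A behavior is \emph{feasible} if some optimal strategy induces it under some information structure. Let $V^*$ be the set of feasible behaviors. Pandora can take the leader at once, so her optimal payoff is always at least $z$.

\subsection{The Lorenz Structure}\label{sec:lorenz}

Write $x_i=Q_i(U_i)$, where $Q_i$ is nonincreasing and $U_i$ is uniform on $(0,1)$. The \emph{Lorenz curve} of box $i$ is
\[
L_i(p)=\int_0^p\big(Q_i(p')-z\big)\,dp'.
\]
It is concave, starts at zero, peaks at $\kappa_i=\E(x_i-z)^+$, and ends at $\mu_i-z\le0$. Let $\lambda_i=L_i(U_i)$.

The source for box $i$ runs a clock whose \emph{level} $\ell$ rises from $0$ to $\kappa_i$. If $x_i\ne z$, it reveals $U_i$ as soon as $\ell\ge\lambda_i$, and it is silent until then. If $x_i=z$, it stays silent. A revelation is \emph{good news} if $x_i>z$ and \emph{bad news} if $x_i<z$. An unrevealed box is \emph{live}. Let $G_i(\ell)$ and $B_i(\ell)$ be the probabilities of good and bad news by level $\ell$; see Figure \ref{fig}. The clock reaches level $\ell$ after time
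\begin{equation}\label{eq:clock}
t_i(\ell)=\int_0^\ell\frac{d\ell'}{1-G_i(\ell')-B_i(\ell')}.
\end{equation}
This profile of sources is the \emph{Lorenz structure}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[->] (0,0)--(8.6,0) node[right]{$p$};
\draw[->] (0,-1.3)--(0,3) node[left]{$L_i$};
\draw[very thick,domain=0:1,smooth,variable=\p] plot ({8*\p},{12*\p*(0.9-\p)});
\draw[dashed] (0,1.5) node[left]{$\ell$}--(5.83,1.5);
\draw[dotted] (0,2.43) node[left]{$\kappa_i$}--(3.6,2.43);
\draw[dashed] (1.37,1.5)--(1.37,0) node[below]{$G_i(\ell)$};
\draw[dashed] (5.83,1.5)--(5.83,0) node[below]{$1-B_i(\ell)$};
\node at (0.68,-0.95){good};
\node at (3.6,-0.95){live};
\node at (6.8,-0.95){bad};
\draw (8,0.08)--(8,-0.08) node[below]{$1$};
\end{tikzpicture}
\caption{The quantiles revealed by level $\ell$.}\label{fig}
\end{figure}

The live quantiles form an interval at whose ends $L_i$ has the same height, so a live box has posterior mean exactly $z$. Running the clock to level $\ell$ yields good news worth $\ell$ in expectation, and by \eqref{eq:clock} it also costs $\ell$ in expectation.

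A \emph{schedule} is a continuous nondecreasing map $\ell:[0,1]\to\prod_i[0,\kappa_i]$ with $\ell(0)=0$. Pandora follows it by advancing the clock of each live box accordingly. She stops at the first good news and takes that box. She also stops when only one box is live or the schedule ends, and then takes the live box with the lowest index. Let $V^L$ be the convex hull of the behaviors induced by schedules. Lemma \ref{lem:lorenz} shows that every schedule is optimal, so $V^L\subset V^*$ for all priors.

\section{Feasible Search Behaviors}\label{sec:main}

For weights $r\in\R^n_+$ and sets $K\subset N$, define
\begin{align*}
h(r)&=\E\Big[\max_{i\in N}r_i(x_i-z)\Big],\\
f(K)&=1-z-\Big[1-z+z\prod_{j\notin K}\Big(1-\frac{\mu_j}{z}\Big)\Big]\prod_{i\in K}(1-\mu_i).
\end{align*}
The function $f$ is used only for binary rewards. An \emph{allocation rule} $q$ assigns to each reward profile $x$ a probability distribution over $N$.

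\begin{theorem}\label{thm:main}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] the leader is an outside option, and the other priors are arbitrary;
\item[(b)] every reward is distributed symmetrically about $z$;
\item[(c)] every reward takes values in $\{0,1\}$, with arbitrary means in $(0,1)$.
\end{itemize}
Then $V^*=V^L$. Hence $V^*$ is compact and convex, and the Lorenz structure generates every feasible behavior. It gives Pandora the payoff $z$, the lowest under any information structure. In cases (a) and (b),
\begin{align}
V^*&=\big\{v\in\R^n_+: r\cdot v\le h(r)\text{ for all }r\in\R^n_+\big\}\label{eq:support}\\
&=\big\{v\in\R^n_+:\text{for some allocation rule $q$, }v_i=\E[q_i(x)(x_i-z)]\text{ for all }i\big\}.\label{eq:auction}
\end{align}
In case (c),
\begin{equation}\label{eq:poly}
V^*=\Big\{v\in\R^n_+:\sum_{i\in K}v_i\le f(K)\text{ for all }K\subset N\Big\}.
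\end{equation}
\end{theorem}

Representation \eqref{eq:auction} says that each box must pay for the time it receives out of the surplus it delivers when chosen. No box can subsidize another, and there is no further restriction. The set need not be a polytope. For two normal rewards with a common mean and standard deviations $s_1$ and $s_2$, we have $h(r)=\sqrt{(r_1^2s_1^2+r_2^2s_2^2)/2\pi}$, so $V^*$ is the quarter ellipse
\[
(v_1/s_1)^2+(v_2/s_2)^2\le\frac1{2\pi},\qquad v\ge0 .
\]

Case (c) has the rewards studied by \citet{ss} and needs no overlap condition. At time zero, the Lorenz structure either eliminates a box or raises its mean to $z$. It then reveals the reward at a constant hazard rate. The set $V^*$ is the convex hull of the following vectors. Take an ordered list of boxes, give unlisted boxes no time, and give a listed box $i$ with predecessors $K$ the time
\begin{equation}\label{eq:vertex}
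v_i=(1-z)\,\mu_i\prod_{j\in K}(1-\mu_j)\,\Big[1-\prod_{j\notin K\cup\{i\}}\Big(1-\frac{\mu_j}{z}\Big)\Big].
\end{equation}
This equals $f(K\cup\{i\})-f(K)$. It is nonnegative and falls as $K$ grows, so $V^*$ is a polymatroid.

The proof, in Appendix \ref{app:main}, has two halves. For the upper bound in case (a), suppose that Pandora feeds her optimal strategy a privately generated copy of source $i$, and takes the outside option whenever the strategy selects box $i$. By independence, everything else has the same distribution as before. She saves $v_i$ and loses $\E[(x_i-z)\one\{a=i\}]$, so the saving cannot exceed the loss. For the lower bound, she runs the Lorenz clocks so that good news arrives in decreasing order of $r_i(x_i-z)$, as in a descending auction. Without an outside option she must keep one box live as a fallback. Symmetry ensures that the last survivor is the box she would have wanted. Case (c) requires finer deviations, because her fallback is itself random.

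\begin{remark}
In case (a), the theorem is unchanged if a risky box must be inspected before it is taken. The schedules select only revealed boxes or the outside option, and the deviation just described respects the requirement.
\end{remark}

\subsection{Information Design}

Consider a platform that chooses the information structure and has preferences over $v$. If ties are broken in its favor, Theorem \ref{thm:main} shows that it loses nothing by using the Lorenz structure, whatever its objective. In all three cases the largest feasible total time is $\E\max_ix_i-z$, the entire value of information. For linear objectives we can say more.

\begin{proposition}\label{prop:design}
Assume (a) or (b), and let $r\in\R^n_+$.
\begin{itemize}
\item[(i)] If every $r_i$ is positive, then under every information structure and optimal strategy with $r\cdot v=h(r)$, Pandora's payoff is $z$ and she takes a box that maximizes $r_i(x_i-z)$.
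\item[(ii)] For each $\delta>0$ there is an information structure under which optimal strategies exist and all of them satisfy $r\cdot v\ge(1-\delta)h(r)$.
\item[(iii)] A total time $C$ and a payoff $\Pi$ arise together from optimal search under some information structure if and only if $C\ge0$, $\Pi\ge z$ and $C+\Pi\le\E\max_ix_i$.
\end{itemize}
\end{proposition}

By part (i), minimal welfare is a feature of every optimal design, and the platform steers the consumer toward the products whose attention it values most. By part (ii), its value does not depend on favorable tie-breaking. Part (iii) is a surplus triangle like that of \citet{bbm}.

\subsection{Identification Problems}

Suppose that an analyst knows the priors and observes the mean number of minutes $m_i$ spent on each box. She wants to learn the cost $c_i>0$ of a minute without assuming anything about the sources.

\begin{proposition}\label{prop:id}
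Under (a), (b) or (c), the identified set $\{c\gg0:(c_im_i)_{i\in N}\in V^*\}$ is convex and is described by \eqref{eq:support} or \eqref{eq:poly}. Under (a) or (b), suppose that the risky boxes have a common prior, a common cost and the same positive mean time, and that no time is spent on outside options. Then the identified set for the common cost is the interval $\big(0,\ (\E\max_ix_i-z)/\sum_im_i\big]$.
\end{proposition}

In a symmetric market, therefore, mean times imply only that search cost no more than information was worth. With heterogeneous data, the inequalities for unequal weights add further restrictions.

\subsection{Comparative Statics}

\begin{proposition}\label{prop:cs}
Within case (a) or (b), $V^*$ weakly expands under a mean-preserving spread of any reward. Within case (a), it weakly shrinks as the outside option improves. Within case (c), it weakly expands as the mean of a box other than the leader rises toward $z$.
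\end{proposition}

\section{Extensions}\label{sec:ext}

\subsection{Arbitrary Priors}

We now drop conditions (a)--(c). Let $V^0$ be the feasible set when the leader's reward is replaced by its mean, as given by Theorem \ref{thm:main}(a).

\begin{theorem}\label{thm:general}
For arbitrary priors,
\[
V^0\subset V^L\subset V^*\subset V^0+\Big\{\delta\in\R^n_+:\sum_i\delta_i\le\kappa_1\Big\}.
\]
If all boxes have the same mean, then $(1-1/n)V^*\subset V^L$. If they have the same prior, then $V^L$ contains the behavior with $v_i=(\E\max_jx_j-z)/n$ for every $i$, which maximizes total time over $V^*$.
\end{theorem}

The error $\kappa_1$ is half the mean absolute deviation of the leader's reward, and it does not grow with the number of boxes. The factor $1-1/n$ comes from holding one box in reserve, as in \citet{ccdh}. The next example shows that the gap between $V^L$ and $V^*$ is real.

\begin{proposition}\label{prop:example}
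Let $n=2$. Let $x_1=9$ with probability $0.1$ and $x_1=-1$ otherwise, and let $x_2$ have the law of $-x_1$. Then $(0.8,0.72)\in V^*$, but $v_1+v_2\le0.9$ whenever Pandora's optimal payoff equals $z$.
\end{proposition}

With oppositely skewed risks, a platform that maximizes attention must leave the consumer a rent, and no welfare-minimizing structure generates all feasible behaviors.

\subsection{Competition among Sellers}\label{sec:comp}

Assume (a), and let each box $i\ge2$ belong to a seller. First fix the information structure and let sellers post nonnegative prices simultaneously, possibly at random. Pandora sees the prices and searches optimally, and the chosen seller collects his price.

\begin{proposition}\label{prop:price}
The behaviors that arise in a pricing equilibrium under some information structure are exactly $V^*$. All of them arise under the Lorenz structure, with zero profits.
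\end{proposition}

Now suppose that prices are absent and that each seller commits to a source for his own box in order to maximize $v_i$. Pandora observes the sources and then searches.

\begin{theorem}\label{thm:comp}
Assume (a) and $n\ge3$. Let $x_2,\dots,x_n$ have a common prior with $\Pp(x_i>z)>0$, and let $x_{(2)}$ be the second highest of them. There are a symmetric profile of sources and an optimal strategy under which Pandora takes a best box, obtains $\E\max\{z,x_{(2)}\}$, and spends
\[
v_i=\E\Big(x_i-\max_{j\ne i}x_j\Big)^+
\]
on each seller $i$. If one seller switches to any other source, no optimal strategy gives him more time.
\end{theorem}

Each equilibrium source reveals high rewards first, and its speed leaves Pandora, on average, the amount that a bidder with that reward would bid in a first-price auction \citep{vickrey}. A faster source is a higher bid. The difficulty is that a deviating seller may use any process, against which we cannot compute Pandora's response. We again bound his time by a deviation of hers: she first looks for an exceptional rival, and then imitates her original strategy on rescaled ranks.

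\section{Conclusion}\label{sec:concl}

Optimal sampling of many options is hard to solve for a given information structure, but the set of behaviors it can produce is simple in three broad cases. Each option must earn its own inspection time, and a single structure exhausts what that constraint allows.

Two questions remain open. One is the exact feasible set when the leader is risky and priors are arbitrary, where Proposition \ref{prop:example} shows that rents matter. The other is the joint set of inspection times and choice probabilities, for which we have identified choices only at the optima described in Proposition \ref{prop:design}(i).

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

For a given strategy, write $S_i=\E[(x_i-z)\one\{a=i\}]$ and $v(K)=\sum_{i\in K}v_i$. The payoff is $z+\sum_i(S_i-v_i)$. For $r\in\R^n$, let $r^+$ be its coordinatewise positive part.

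\subsection{Preliminaries}

Enlarge $\F^i_t$ by $\mathcal R$ and all $\mathcal G^j$ with $j\ne i$. By independence, martingales of source $i$ remain martingales, and $y_i(t)$ remains the conditional mean of $x_i$. Suppose an event $E$ satisfies $E\cap\{\sigma\le s\}\in\F_s$ for all $s$. Letting the other coordinates of $s$ tend to infinity shows that $E\cap\{\sigma_i\le t\}$ lies in the enlarged $\sigma$-field at $t$. Optional sampling therefore gives
\begin{equation}\label{eq:os}
\E[x_i\one_E]=\E[y_i\one_E]\qquad\text{and}\qquad\E M(\sigma_i)=\E M(0)
\end{equation}
for every right-continuous, uniformly integrable martingale $M$ of source $i$.

\begin{lemma}\label{lem:sim}
Let $(T,a)$ be optimal, let $K\subset N$, and let $b$ be a choice rule for $T$. Then
\[
v(K)\le\E x_a-\E\big[x_b\one\{b\notin K\}+\mu_b\one\{b\in K\}\big].
\]
In particular, for every $k\in K$,
\begin{equation}\label{eq:sim}
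v(K)\le\E\big[(x_a-\mu_k)\one\{a\in K\}\big].
\end{equation}
\end{lemma}

\begin{proof}
Add to Pandora's randomization an independent copy of the reward and source of each box in $K$. Let her compute $T$ and $b$ from these copies and the true sources outside $K$. She spends the prescribed time on boxes outside $K$, spends none on boxes in $K$, and takes the true box $b$. This is a strategy, because the copies are known to her from the outset.

The simulated run has the same law as the original one, so her expected cost falls by $v(K)$. The true rewards in $K$ are independent of the run, so her expected reward is $\E[x_b\one\{b\notin K\}+\mu_b\one\{b\in K\}]$. Optimality of $(T,a)$ gives the first inequality. For \eqref{eq:sim}, take $b=k$ when $a\in K$ and $b=a$ otherwise.
\end{proof}

\begin{lemma}\label{lem:prod}
Suppose that rewards are bounded and that each $\phi_i$ is nonnegative, continuous and convex on the range of $y_i(\cdot)$. Then every strategy satisfies $\E\prod_i\phi_i(y_i)\ge\prod_i\phi_i(\mu_i)$.
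\end{lemma}

\begin{proof}
Fix $\delta>0$. The sequence $Z^i_k=\phi_i(y_i(k\delta))$ is a bounded nonnegative submartingale. Put
\[
M^i_0=Z^i_0,\qquad M^i_{k+1}=M^i_k\,\frac{Z^i_{k+1}}{\E[Z^i_{k+1}\mid\F^i_{k\delta}]},
\]
with $M^i_{k+1}=0$ if the denominator vanishes, in which case $Z^i_k=0$. By induction $0\le M^i_k\le Z^i_k$, and $M^i$ is a bounded martingale with a limit $M^i_\infty$. Let $k_i^*=\lceil\sigma_i/\delta\rceil$. For each integer vector $k$, the event $\{k^*=k\}$ is in $\F_{\delta k}$, and independence gives $\E[\prod_iM^i_\infty\mid\F_{\delta k}]=\prod_iM^i_{k_i}$. Summing over $k$,
\[
\E\prod_iZ^i_{k_i^*}\ge\E\prod_iM^i_{k^*_i}=\E\prod_iM^i_\infty=\prod_i\E Z^i_0\ge\prod_i\phi_i(\mu_i).
\]
Let $\delta\to0$, and use right-continuity and bounded convergence.
\end{proof}

\begin{lemma}\label{lem:fair}
Suppose that source $i$ is silent until a random time $\rho\in[0,\infty]$, when it reveals an integrable variable $Y\ge0$, and possibly more, and is silent afterwards. Let $\bar\rho=\min\{\rho,\bar t\}$ for a constant $\bar t\le\infty$. If $\E[Y\one\{\rho\le t\}]=\E\min\{t,\bar\rho\}$ for all $t\ge0$, then every strategy satisfies
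\[
\E[Y\one\{\rho\le\sigma_i\}]=\E\min\{\sigma_i,\bar\rho\}\le v_i,
\]
with equality if $\sigma_i\le\bar\rho$.
\end{lemma}

\begin{proof}
The process $M(t)=Y\one\{\rho\le t\}-\min\{t,\bar\rho\}$ is adapted and right-continuous and has mean zero. It is dominated by $Y+\bar\rho$, which is integrable because $\E\bar\rho\le\E Y$. Its increments after $t$ vanish on $\{\rho\le t\}$, and $\{\rho>t\}$ is an atom of $\F^i_t$. So $M$ is a martingale, and \eqref{eq:os} applies.
\end{proof}

\subsection{Behavior under the Lorenz Structure}

\begin{lemma}\label{lem:lorenz}
For arbitrary priors, the Lorenz structure has the following properties.
\begin{itemize}
\item[(i)] Every strategy satisfies $v_i\ge\E(y_i-z)^+\ge S_i$, and the optimal payoff is $z$.
\item[(ii)] Every schedule is optimal and satisfies
\begin{equation}\label{eq:sched}
v_i=S_i=\int_0^1\Big[\prod_{j\ne i}\big(1-G_j(\ell_j(u))\big)-\prod_{j\ne i}B_j(\ell_j(u))\Big]\,d\ell_i(u).
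\end{equation}
\item[(iii)] $V^L$ is compact and convex, and each of its points is induced by an optimal strategy.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $L_i$ is strictly increasing where $Q_i>z$, flat where $Q_i=z$, and strictly decreasing where $Q_i<z$. Hence $\lambda_i$ has no atoms on $\{x_i\ne z\}$, the functions $G_i$ and $B_i$ are continuous on $[0,\kappa_i]$, and
\[
L_i(G_i(\ell))=L_i(1-B_i(\ell))=\ell .
\]
The live probability $1-G_i-B_i$ is positive below $\kappa_i$. So $t_i$ is finite, continuous and strictly increasing there, and $t_i(\kappa_i)$ is finite if $\Pp(x_i=z)>0$. Thus every schedule takes finite time almost surely.

At level $\ell$, the live event is $U_i\in(G_i(\ell),1-B_i(\ell))$ up to a null set. The integral of $x_i-z$ over it is $\ell-\ell=0$, so $y_i(t)=z$ while the box is live. Let $\rho$ be the revelation time, $\bar t=t_i(\kappa_i)$ and $Y=(x_i-z)^+$. At $t=t_i(\ell)$,
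\[
\E[Y\one\{\rho\le t\}]=L_i(G_i(\ell))=\ell,\qquad\E\min\{t,\bar\rho\}=\int_0^\ell(1-G_i-B_i)\,dt_i=\ell,
\]
and neither side changes after $\bar t$. Lemma \ref{lem:fair} gives $v_i\ge\E(y_i-z)^+$, and \eqref{eq:os} gives $\E(y_i-z)^+\ge S_i$. Hence no payoff exceeds $z$, which proves (i).

Following a schedule is a strategy, since each decision depends only on revelations already received. The leader is live at time zero, because either $\lambda_1>0$ almost surely or $x_1$ is constant. After time zero, two boxes are revealed simultaneously with probability zero. So the search ends either with exactly one piece of good news, or with none and some box live. In both events $(y_i-z)^+=(y_i-z)\one\{a=i\}$ for all $i$. No time is spent on a box after $\bar\rho$, so $v_i=S_i$ and the payoff is $z$.

Box $i$ is being inspected at $u$ exactly when it is live, no other box has had good news, and not all other boxes have had bad news. The first event has probability $1-G_i-B_i$, which cancels the denominator in \eqref{eq:clock}. The other two are independent of it, and their joint probability is the integrand in \eqref{eq:sched}. This proves (ii).

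Every schedule can be reparametrized to be Lipschitz with constant $\sum_i\kappa_i$, without changing its behavior. Such schedules form a compact set under uniform convergence. Along a convergent sequence, the integrands in \eqref{eq:sched} converge uniformly and the measures $d\ell_i$ converge weakly. So the behaviors of schedules form a compact set, as does their convex hull. Lotteries over schedules are optimal and induce that hull.
\end{proof}

For $r\in\R^n_+$ and $g\ge0$, put $\ell^g_i=\E[(x_i-z)\one\{r_i(x_i-z)>g\}]$. As $g$ falls from infinity to zero, $\ell^g$ rises from $0$. Filling its jumps with line segments gives a schedule, the \emph{ranking schedule} for $r$. It spends no time on boxes with $r_i=0$.

\begin{lemma}\label{lem:rank}
Let $v$ be the behavior of the ranking schedule for $r\in\R^n_+$.
\begin{itemize}
\item[(i)] If $r_k=0$ for some box $k$ with $\mu_k=z$, then $r\cdot v=\E\max_ir_i(x_i-z)^+$.
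\item[(ii)] Under (a) or (b), $r\cdot v=h(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $r_i(x_i-z)$ the score of box $i$. By \eqref{eq:sched}, $r\cdot v$ is the expected score of the chosen box. Almost surely, for every rational $g\ge0$, the clock of box $i$ delivers good news by level $\ell^g_i$ exactly when its score exceeds $g$. So good news arrives in weakly decreasing order of score, and only from boxes with positive scores.

In (i), box $k$ is live throughout. If some score is positive, the search therefore continues until good news arrives from a box with the highest score. Otherwise there is no good news and $y_a=z$. By \eqref{eq:os}, $r\cdot v=\E[r_a(y_a-z)]$, which proves (i). Under (a), $\kappa_1=0$ and the leader's score is zero, so we may set $r_1=0$, and (ii) follows from (i).

Under (b), $L_i(p)=L_i(1-p)$. Box $i$ is thus revealed by level $\ell_i^g$ exactly when its absolute score exceeds $g$, and boxes are revealed in weakly decreasing order of absolute score. There are three ways to stop. If good news arrives, all boxes revealed earlier have negative scores and all live boxes have weakly smaller absolute scores. If one box survives, all others have negative scores that are weakly larger in absolute value than its score. If the schedule ends, the live boxes have score zero and the others have negative scores. In each event the chosen box has the highest score.
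\end{proof}

\subsection{Completing the Proof}

Lemma \ref{lem:lorenz} gives $V^L\subset V^*$ and the claims about compactness and welfare. It remains to identify the sets.

\begin{proof}[Cases (a) and (b)]
Take any optimal strategy under any information structure. We claim that
\begin{equation}\label{eq:budget}
v_i\le S_i\quad\text{for all }i.
\end{equation}
Under (a), apply \eqref{eq:sim} with $K=\{1,i\}$ and $k=1$, noting that $S_1=0$. Under (b), apply it with $K=\{i\}$. For $r\ge0$ it follows that $r\cdot v\le\E[r_a(x_a-z)]\le h(r)$. So $V^*$ lies in the set \eqref{eq:support}.

Conversely, let $v$ lie in that set and take any $r\in\R^n$. The ranking schedule for $r^+$ has a behavior $v'\in V^L$ with
\[
r\cdot v'=r^+\cdot v'=h(r^+)\ge r^+\cdot v\ge r\cdot v .
\]
Since $V^L$ is compact and convex, separation gives $v\in V^L$. Hence $V^L$, $V^*$ and the set \eqref{eq:support} coincide.

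By \eqref{eq:sched}, each point of $V^L$ has the form \eqref{eq:auction} with $q_i(x)=\Pp(a=i\mid x)$. Each vector of that form satisfies $r\cdot v\le h(r)$ for all $r\ge0$. This proves \eqref{eq:auction}.
\end{proof}

\begin{proof}[Case (c)]
Take any optimal strategy and any $K\subset N$. We first show that $v(K)\le f(K)$.

Suppose $1\notin K$. Apply Lemma \ref{lem:sim} with $b=1$ when $a\in K$ and $b=a$ otherwise. Then
\[
v(K)\le\E[(x_a-x_1)\one\{a\in K\}]\le(1-z)\Big[1-\prod_{i\in K}(1-\mu_i)\Big]=f(K),
\]
since the integrand is positive only if $x_1=0$ and some reward in $K$ equals one.

Suppose $1\in K$. Let $b=a$ if $a\notin K$ and $y_a\ge z$, and let $b=1$ otherwise. Lemma \ref{lem:sim} and \eqref{eq:os} give $v(K)\le\E D$, where $D=y_a-z$ if $a\in K$ and $D=-(z-y_a)^+$ if $a\notin K$. Put
\[
P=\prod_{i\in K}(1-y_i),\qquad H=\prod_{j\notin K}(1-y_j/z)^+ ,
\]
both of which lie in $[0,1]$. We claim that
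\[
D\le(1-z)(1-P)-zPH .
\]
If $a\in K$, then $y_a\le1-P$, so $D\le(1-z)(1-P)-zP$, which suffices. If $a\notin K$, then $D=-z(1-y_a/z)^+\le-zH\le-zPH$, which also suffices. By Lemma \ref{lem:prod}, $\E P$ and $\E[PH]$ are at least their values at the prior means. Substituting gives $v(K)\le f(K)$.

For the converse, note that $\kappa_i=(1-z)\mu_i$ and
\[
G_i(0)=0,\quad B_i(0)=1-\mu_i/z,\quad G_i(\kappa_i)=\mu_i,\quad B_i(\kappa_i)=1-\mu_i .
\]
Given an ordered list of boxes, consider the schedule that raises their clocks from $0$ to $\kappa_i$ one at a time. Then \eqref{eq:sched} reduces to \eqref{eq:vertex}. Since $f(\emptyset)=0$ and \eqref{eq:vertex} equals $f(K\cup\{i\})-f(K)$, the behavior $v'$ satisfies $v'(K)=f(K)$ for every initial segment $K$ of the list.

Given $r\in\R^n$, list the boxes with positive weights in decreasing order of weight. Each set $K_g=\{i:r_i>g\}$ with $g\ge0$ is an initial segment. So every $v$ in the set \eqref{eq:poly} satisfies
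\[
r\cdot v\le\int_0^\infty v(K_g)\,dg\le\int_0^\infty f(K_g)\,dg=r\cdot v' .
\]
By separation, $v$ lies in the convex hull of the vectors \eqref{eq:vertex}, and hence in $V^L$.
\end{proof}

\section{Proofs of Propositions \ref{prop:design}, \ref{prop:id} and \ref{prop:cs}}

\begin{proof}[Proof of Proposition \ref{prop:design}]
(i) By \eqref{eq:budget}, $h(r)=r\cdot v\le\sum_ir_iS_i\le h(r)$. Equality forces $v_i=S_i$ for all $i$, so the payoff is $z$. It also forces the chosen box to have the highest score almost surely.

(ii) Take $\varepsilon>0$ with $\varepsilon\max_ir_i<\min\{\delta,1\}$. Speed up the Lorenz structure by multiplying the times of source $i$ by $\gamma_i=1-\varepsilon r_i$. By Lemma \ref{lem:lorenz}(i), every strategy now has $v_i\ge\gamma_iS_i$, so its payoff is at most $z+\varepsilon\sum_ir_iS_i\le z+\varepsilon h(r)$. The ranking schedule for $r$ attains this bound. Every optimal strategy therefore has $v_i=\gamma_iS_i$ and $\sum_ir_iS_i=h(r)$. In particular $S_i\ge0$, and so $r\cdot v\ge(1-\delta)h(r)$.

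(iii) The inequalities are necessary because $C+\Pi=\E x_a$. If all times are multiplied by $\gamma\in(0,1]$, the argument in (ii) shows that the ranking schedule for equal weights is optimal. It gives $C+\Pi=\E\max_ix_i$ and $C=\gamma(\E\max_ix_i-z)$. Full disclosure at time zero covers $\gamma=0$.

For the remaining points, let $\tilde x_i$ equal $x_i$ with probability $\pi$ and $\mu_i$ otherwise, independently of everything else. Then $\E[x_i\mid\tilde x_i]=\tilde x_i$, and the variables $\tilde x_i$ satisfy the same condition, (a) or (b). Apply the construction to them. As $\pi$ goes from $0$ to $1$, $\E\max_i\tilde x_i$ moves continuously from $z$ to $\E\max_ix_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:id}]
After rescaling time, the data are consistent with $c$ exactly when $(c_im_i)_i\in V^*$. This is the preimage of a convex set under a linear map. In the symmetric case, $V^*$ is convex, contains $0$, is invariant to permuting the risky boxes, and has maximal total time $\E\max_ix_i-z$. So it contains a symmetric vector exactly when the total is at most that amount.
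\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cs}]
The function $\max_jr_j(x_j-z)$ is convex in each $x_i$. Under (a) it equals $\max_{j\ne1}r_j(x_j-z)^+$, which is nonincreasing in $z$. For $j\ne1$, each $f(K)$ is nondecreasing in $\mu_j\le z$. Apply \eqref{eq:support} and \eqref{eq:poly}.
\end{proof}

\section{Proofs of Theorem \ref{thm:general} and Proposition \ref{prop:example}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $h^0(r)=\E\max_{i\ne1}r_i^+(x_i-z)^+$. By the proof of Theorem \ref{thm:main}(a), this is the support function of $V^0$. Apply Lemma \ref{lem:rank}(i) to $r^+$ with its first coordinate set to zero. It gives a point of $V^L$ with $r\cdot v=h^0(r)$, so $V^0\subset V^L$.

Next take $v\in V^*$ and $r\in\R^n$. Let $\bar r=\max_ir_i^+$, and let $r'$ be $r^+$ with its first coordinate raised to $\bar r$. For $0\le g<\bar r$, the set $\{i:r_i'>g\}$ contains the leader. Apply \eqref{eq:sim} to it with $k=1$ and integrate over $g$:
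\[
r\cdot v\le r'\cdot v\le\E[r'_a(x_a-z)]\le h^0(r)+\bar r\kappa_1 .
\]
The right side is the support function of the last set in the displayed chain, which is compact and convex. This proves the chain.

If all means equal $z$, then \eqref{eq:sim} with singletons gives \eqref{eq:budget}. Hence $r\cdot v\le\E\max_ir_i^+(x_i-z)^+$ on $V^*$. Any box can serve as $k$ in Lemma \ref{lem:rank}(i). Averaging over $k$ gives $v'\in V^L$ with
\[
r\cdot v'=\frac1n\sum_k\E\max_{i\ne k}r_i^+(x_i-z)^+\ge\Big(1-\frac1n\Big)\E\max_ir_i^+(x_i-z)^+ ,
\]
because deleting a box changes the maximum for at most one $k$. Separation gives the second claim.

If priors are identical, advance all clocks together. At every level, a box with good news has a lower quantile $U_i$ than any live box, and a box with bad news has a higher one. Boxes that are live at the end of the schedule have reward $z$. So the chosen box has the highest reward, and $\sum_iv_i=\sum_iS_i=\E\max_jx_j-z$. The coordinates are equal by \eqref{eq:sched}. No feasible total is larger, since the optimal payoff is at least $z$.
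\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Here $z=0$. Let each source be silent until time $0.8$ and then reveal the reward. Condition on Pandora's randomization. Whether she completes no inspection is then determined. The event that she completes only box $1$ depends only on $x_1$, and the event that she completes only box $2$ depends only on $x_2$. These two events are independent and disjoint, so one is null. It therefore suffices to compare strategies that inspect a fixed box first.

After $x_1=9$ or $x_2=-9$, further inspection is useless. After $x_1=-1$ or $x_2=1$, the second inspection is worth exactly its cost of $0.8$. Either starting box thus yields $0.9-0.8>0$. So it is optimal to inspect box $1$, and then box $2$ if $x_1=-1$. This gives $v=(0.8,0.72)$.

Now take any optimal strategy with payoff zero, so that $\E y_a=v_1+v_2$. Apply Lemma \ref{lem:sim} with $K=\{2\}$, taking $b=1$ if $y_1>0$ and $b=2$ otherwise. It gives $v_2\le\E y_a-\E y_1^+$, that is, $v_1\ge\E y_1^+$. Likewise $v_2\ge\E y_2^+$. Since $y_a\le y_1^++y_2^+$, equality holds almost surely, which forces $y_1y_2\le0$.

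Lemma \ref{lem:prod} with $\phi_1(y)=y+1$ and $\phi_2(y)=y+9$ gives $\E[y_1y_2]\ge0$. So the events $\{y_1\ne0\}$ and $\{y_2\ne0\}$ are almost surely disjoint. We have $y_1^+\le0.9(y_1+1)$, $y_2^+\le0.1(y_2+9)$ and $\E y_i=0$. Integrating over $\{y_i\neq0\}$ gives $\E y_i^+\le0.9\,\Pp(y_i\ne0)$. Hence $v_1+v_2=\E y_1^++\E y_2^+\le0.9$.
\end{proof}

\section{Proofs of Proposition \ref{prop:price} and Theorem \ref{thm:comp}}

\begin{proof}[Proof of Proposition \ref{prop:price}]
At prices $p\ge0$, Pandora faces rewards $x_i-p_i$. These satisfy (a) and have a weakly smaller function $h$. So her behavior lies in $V^*$ at every price vector, and by convexity so does its average over prices.

Under the Lorenz structure, Lemma \ref{lem:lorenz}(i) bounds her payoff by $z-\sum_ip_i\Pp(a=i)$, while the outside option gives $z$. Every seller therefore earns zero at every price vector. Zero prices, followed by any lottery over schedules, form an equilibrium.
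\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Normalize $z=0$, and let $k=n-2$ be the number of rivals of each seller. Write $x_j$ as a nondecreasing function of a uniform rank $\omega_j\in(0,1)$, and put $g(\omega_j)=x_j^+$. Let $p_0=\Pp(x_j\le0)$, which lies in $(0,1)$. Define the first-price bid and the bidder's margin by
\[
w(p)=p^{-k}\int_0^pg(s)\,ks^{k-1}\,ds,\qquad\beta(p)=g(p)-w(p).
\]
The function $w$ is nonnegative and nondecreasing, and $w(1)$ is the expected maximum of $k$ copies of $x_j^+$. The margin $\beta$ is zero below $p_0$ and positive above it.

\emph{The sources.} A pointer falls from $1$ to $p_0$, reaching $p$ after time $\int_p^1\beta(s)s^{-1}ds$. The source reveals $\omega_j$ when the pointer reaches $\max\{\omega_j,p_0\}$. Let $R_j$ be the event that this happens before Pandora stops. The box is unrevealed at pointer $p>p_0$ with probability $p$, so the expected time to run the pointer to $p$ is $\int_p^1\beta$. Lemma \ref{lem:fair} gives
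\begin{equation}\label{eq:margin}
v_j\ge\E[\beta(\omega_j)\one_{R_j}],
\end{equation}
with equality if no time is spent after revelation. An unrevealed box has posterior mean at most $\mu_j\le0$. So by \eqref{eq:os},
\begin{equation}\label{eq:value}
\E[x_j\one\{a=j\}]\le\E[g(\omega_j)\one_{R_j}\one\{a=j\}].
\end{equation}

\emph{Equilibrium play.} If all sellers use this source, \eqref{eq:margin} and \eqref{eq:value} bound every payoff by $\E\max_jw(\omega_j)$. Pandora attains the bound by lowering all pointers together and taking the first box revealed above $p_0$, or the outside option if there is none. She takes a best box, and
\[
v_j=\int_0^1\beta(p)p^k\,dp=\int_0^1\!\!\int_0^p\big(g(p)-g(s)\big)ks^{k-1}\,ds\,dp=\E\Big(x_j-\max_{l\ne j}x_l\Big)^+ .
\]
Subtracting these times from $\E\max_jx_j$ leaves $\E x_{(2)}^+$.

\emph{Deviations.} Let seller $i$ use an arbitrary source, and let $(T,a)$ be optimal with payoff $\Pi$. Below, $j$ ranges over his $k$ rivals. Put
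\[
X=\E[x_i\one\{a=i\}]+\sum_j\E[g(\omega_j)\one_{R_j}\one\{a=j\}]-v_i,\qquad J=\sum_j\E[\beta(\omega_j)\one_{R_j}].
\]
By \eqref{eq:margin} and \eqref{eq:value}, $\Pi\le X-J$.

Fix $\eta\in(p_0,1)$ and put $\theta=\eta^k$. Consider the following alternative strategy. Pandora lowers all rivals' pointers together to $\eta$, and stops and takes a rival if he is revealed on the way. With probability $\theta$ nobody is revealed. The variables $\omega_j/\eta$ are then independent and uniform, and she plays $(T,a)$ as though they were the rivals' ranks.

When this imitation calls for pointer $p$ at rival $j$, she moves the true pointer to $\max\{\eta p,p_0\}$, unless his rank has already been revealed. She learns whether $\omega_j\ge\eta p$ and, if so, its value. If $\eta p\le p_0$ she learns $\omega_j$ in any event. So she has the information that the imitation requires. She treats box $i$ exactly as prescribed. She takes rival $j$ if the imitation takes him after revelation and $x_j>0$. In all other cases where it does not take box $i$, she takes the outside option.

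A rival with $\omega_j>p_0$ is revealed in the second phase exactly when he is revealed in the imitation, and $\beta$ vanishes at lower ranks. Since \eqref{eq:margin} holds with equality for the new strategy, its payoff is
\begin{multline*}
\E\big[w(\omega^*)\one\{\omega^*>\eta\}\big]+\theta\big(\E[x_i\one\{a=i\}]-v_i\big)\\
+\theta\sum_j\E\Big[\one_{R_j}\big(g(\eta\omega_j)\one\{a=j\}-\beta(\eta\omega_j)\big)\Big],
\end{multline*}
where $\omega^*=\max_j\omega_j$ and the last two terms are evaluated under the original strategy. Monotonicity of $g$ gives, for every $p$,
\[
\beta(p)-\theta\beta(\eta p)=g(p)-\theta g(\eta p)-p^{-k}\int_{\eta p}^pg(s)ks^{k-1}ds\ge\theta\big(g(p)-g(\eta p)\big)\ge0 .
\]
Hence $\theta[g(\eta p)I-\beta(\eta p)]\ge\theta g(p)I-\beta(p)$ for $I\in\{0,1\}$. The new strategy therefore earns at least $(1-\theta)w(\eta)+\theta X-J$.

This cannot exceed $\Pi\le X-J$, so $X\ge w(\eta)$. Letting $\eta\to1$ gives $X\ge\E\max_{l\ne i}x_l$, where the maximum includes the outside option. By the definition of $X$, we also have $X\le\E\max_{l\in N}x_l-v_i$. Therefore
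\[
v_i\le\E\max_{l\in N}x_l-\E\max_{l\ne i}x_l=\E\Big(x_i-\max_{l\ne i}x_l\Big)^+,
\]
which is the seller's equilibrium time.
\end{proof}

\end{document}
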